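\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The symplectic cone of $\CP^1$-bundles over $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For all but finitely many $\CP^1$-bundles over $\CP^2$ we determine the cohomology classes of those symplectic forms which can be deformed to K\"ahler forms. Except in seven Fano cases, the cone of these classes ends either at the first Chern class or where the volume vanishes. The proof combines inflation along K3 surfaces and rational surfaces with a count of jumping lines and conics.
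\end{abstract}
\maketitle

\section{Introduction}
Let $E$ be a complex vector bundle of rank two over $\CP^2$, and let $\P(E)$ be the bundle of its one-dimensional quotients. As a sphere bundle, $\P(E)$ depends only on the integer $p=c_1(E)^2-4c_2(E)$, which can be any number congruent to $0$ or $1$ modulo $4$. We denote it by $X_p$. The hyperplane class $h$ of the base and the class $v=c_1(\CO(1))-\frac12c_1(E)$ form a basis of $H^2(X_p;\RR)$, and
\[
h^3=0,\qquad vh^2=1,\qquad v^2=\tfrac p4h^2,\qquad c_1(X_p)=2v+3h .
\]
The bundle $E$ always admits holomorphic structures \cite[I.6.1]{OSS}. The K\"ahler forms of the resulting threefolds lie in a single path component of the space of symplectic forms on $X_p$, and we call the forms in this component \emph{standard}. The set $\Cone_p$ of their cohomology classes is the \emph{symplectic cone} of $X_p$, and our aim is to compute it.

The question of which classes contain symplectic forms is one of the basic problems of symplectic topology, see \cite{Li}. For four-manifolds with $b^+=1$ it was answered by Biran and by Li and Liu \cite{Bi97,LL}. Much less is known in dimension six, where projective bundles over curves are studied in \cite{LRZ}. The manifolds $X_p$ are the simplest bundles over a four-manifold. They include the toric threefolds $\P(\CO\oplus\CO(m))$ and Tolman's non-K\"ahler Hamiltonian manifold \cite{To,GKZ,LP}. To state the answer we set
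\[
y_p=\begin{cases}
\sqrt{-p/12} & p\le -27,\\
0 & p=0,\\
1/2 & p=-3,\,1,\\
1 & p=-12,\,-8,\,-4,\,4,\\
3/2 & \text{otherwise.}
\end{cases}
\]
In the first case $v+y_ph$ has volume zero, and in the last case it equals $\frac12c_1(X_p)$.

\begin{theorem}\label{thm:main}
Suppose that $p\ge-27$, or that $p\le-100$ is even, or that $p\le-243$ is odd. Then
\[
\Cone_p=\{\,x(v+yh)\mid x>0,\ y>y_p\,\}.
\]
For every other $p$ the left-hand side is contained in the right-hand side.
\end{theorem}

\begin{remark}
On $X_5$ Tolman \cite{To} constructed symplectic forms in all classes with $y>3/2$. Lindsay and Panov \cite{LP} showed that those with $y\le5/2$ are not K\"ahler. By Theorem~\ref{thm:main} these classes are exactly the ones in $\Cone_5$. For small $|p|$ the existence of forms can also be obtained from Fano and weak Fano threefolds. This is impossible for $p>9$, since the Hodge index theorem forces $y^2>p/4$ on every K\"ahler class. For $p\ll0$ the number $y_p$ is usually irrational, and the theorem is a six-dimensional counterpart of Biran's solution \cite{Bi97} of the symplectic Nagata problem.
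\end{remark}

\begin{remark}
Equality also holds for $p=-3m^2$, by Lemma~\ref{lem:kaehler}. This leaves $68$ values of $p$, all between $-239$ and $-28$, for which we prove only the inclusion. We say nothing about symplectic forms in other deformation classes.
\end{remark}

The forms required for Theorem~\ref{thm:main} are constructed in Section~\ref{sec:cone}. The opposite inclusion comes from rational curves over lines and conics, which we count in Section~\ref{sec:gw}. For negative $p$ the construction rests on four-dimensional embedding theorems, and these are collected in Section~\ref{sec:toric}. All our forms arise by inflation along a divisor which is holomorphic for an almost complex structure adapted to the fibration. We therefore begin in Section~\ref{sec:fibred} with such structures.

\section{Fibred almost complex structures}\label{sec:fibred}
A $2$-form $\eta$ on an almost complex manifold $(Y,J)$ is \emph{positive} if $\eta(V,JV)>0$ for all $V\neq0$, and \emph{semipositive} if the weak inequality holds. The closed positive forms are the symplectic forms taming $J$, and they form a convex set. We put $d^cf=-\frac1{4\pi}\,df\circ J$. The Fubini--Study forms $\FS$ on $\CP^2$ and $\omega_1$ on $\CP^1$ give area one to a line. Forms on the base of a bundle are identified with their pull-backs.

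A \emph{CR operator} on a complex vector bundle over $Y$ is the $(0,1)$-part of a connection. We do not ask for integrability, and we call the sections in its kernel \emph{holomorphic}. Given a Hermitian metric, a CR operator comes from a unique unitary connection, and hence has Chern forms. Let $s$ be a holomorphic section of a Hermitian line bundle with Chern form $\theta$, and let $u=\log|s|^2$. Away from the zeros of $s$ we have $\nabla s=\partial u\otimes s$, and therefore
\begin{equation}\label{eq:PL}
\theta=-dd^cu .
\end{equation}

A CR operator on a rank two bundle $E$ over $(M,j)$ induces an almost complex structure on $\P(E)$, by lifting $j$ horizontally, and a CR operator on $\CO(1)$. Holomorphic sections of $\Sym^kE$ then give holomorphic sections of $\CO(k)$.

We call an almost complex structure $J$ on $X_p$ \emph{fibred} if the projection to $\CP^2$ is $(J,j)$-holomorphic for some $j$, if $J$ induces the given orientation on the fibres, and if $j$ is tamed by a form $\omega$ which is joined to $\FS$ by a path of symplectic forms.

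\begin{lemma}\label{lem:fibred}
Let $J$ be fibred. Then $v+yh$ contains a positive form for large $y$. If it does so for one value of $y$, then it does so for all larger ones. Every closed positive form is standard.
\end{lemma}
\begin{proof}
Let $\tau$ be a closed form in the class $v$ which is positive on the fibres. By Thurston's argument \cite{Th}, $\tau+y\omega$ is positive for large $y$. The second claim holds because $\omega$ is semipositive on $X_p$. If $\omega_t$ joins $\omega$ to $\FS$, then all the forms $\tau+y\omega_t$ are symplectic for large $y$. By convexity every closed positive form is thus joined to $\tau+y\FS$ for all large $y$. This applies in particular to the K\"ahler forms.
\end{proof}

\begin{lemma}\label{lem:kaehler}
Let $p=\pm m^2$ or $p=-3m^2$ be one of $0,1,4,9,-4,-3,-12,-27,\dots$; more precisely, let $p\in\{0,1,4,9,-4,-8\}$ or $p=-3m^2$ with $m\ge1$. Then $v+yh\in\Cone_p$ for all $y>y_p$.
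\end{lemma}
\begin{proof}
If $E$ is holomorphic and globally generated with $c_1(E)=m$, then $v+yh$ is K\"ahler for $y>m/2$. The bundles $\CO\oplus\CO(m)$ with $0\le m\le3$ have $p=m^2$. The cokernels of general maps
\[
\CO(-1)\to\CO^2\oplus\CO(1),\qquad \CO(-1)^2\to\CO^4,\qquad \CO(-m)\to\CO^3
\]
have $(c_1,p)=(2,-4)$, $(2,-8)$ and $(m,-3m^2)$. In each case $c_1/2=y_p$.
\end{proof}

The next lemma is a form of the inflation of Lalonde and McDuff \cite{LM}. It imitates the gluing of potentials used in K\"ahler geometry, for instance in \cite{DP}.

\begin{lemma}\label{lem:inflation}
Let $N$ be a Hermitian line bundle with a CR operator over $(Y,J)$, and let $\theta$ be its Chern form. Let $s$ be a holomorphic section which vanishes transversally along $D$. Assume the following.
\begin{enumerate}
\item The form $\theta$ is positive outside a compact set, and $\{|s|\ge\delta\}$ is compact for every $\delta>0$.
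\item There is a compactly supported $1$-form $\gamma_0$ on $D$ such that $\theta|_D+d\gamma_0$ is positive.
\end{enumerate}
Then for every positive form $\Omega_0$ and every $\eps>0$ there is a compactly supported $1$-form $\beta$ such that $\theta+d\beta+\eps\Omega_0$ is positive.
\end{lemma}
\begin{proof}
Extend $\gamma_0$ to a compactly supported form $\gamma_1$ on $Y$. Let $\psi\ge0$ have compact support and be equal to $1$ on a compact set outside of which $\theta+d\gamma_1$ is positive. At points of $D$ we have $dd^c(\psi|s|^2)=\psi\,dd^c|s|^2$, and there $dd^c|s|^2$ is semipositive and vanishes on $(V,JV)$ only for $V\in TD$. Put
\[
\gamma=\gamma_1+C\,d^c(\psi|s|^2),\qquad \eta=\theta+d\gamma .
\]
For large $C$ the form $\eta$ is positive at every point of $D$. Hence the set $K$ where $\eta$ is not positive is compact and disjoint from $D$. In particular, $u=\log|s|^2$ is bounded below on $K$.

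Given $\delta>0$, choose $\rho\colon\RR\to[0,1]$ with $0\le\rho'\le\delta$ which vanishes near $-\infty$ and satisfies $\rho(u)=1$ on $K$. By (1) the form $\beta=\gamma-\rho(u)(\gamma-d^cu)$ is smooth and has compact support. By \eqref{eq:PL} we have $d(\gamma-d^cu)=\eta$ away from $D$, so
\[
\theta+d\beta=(1-\rho(u))\,\eta+\rho'(u)\,du\wedge(d^cu-\gamma).
\]
The first summand is semipositive. With $a=du(V)$ and $b=du(JV)$ we get
\[
du\wedge(d^cu-\gamma)(V,JV)=\frac{a^2+b^2}{4\pi}-a\gamma(JV)+b\gamma(V)\ge-\pi\bigl(\gamma(V)^2+\gamma(JV)^2\bigr).
\]
Since $\gamma$ has compact support and does not depend on $\delta$, the claim follows for small $\delta$.
\end{proof}

\section{The symplectic geometry of toric domains}\label{sec:toric}
This section recalls some known results in dimension four and draws the consequences we need. Let $\Delta\subset\RR^2_{\ge0}$ be a convex polygon with rational slopes which has a corner at the origin and two sides on the axes. We write $U(\Delta)$ for the interior of
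\[
\{z\in\CC^2\mid(\pi|z_1|^2,\pi|z_2|^2)\in\Delta\}
\]
with the standard symplectic form. Let $\Delta_\alpha$ be the triangle with vertices $(0,0)$, $(\alpha,0)$ and $(0,1)$. Then $U(\Delta_\alpha)$ is an ellipsoid and $U(b\Delta_1)$ is the open ball of capacity $b$.

Suppose that $\Phi$ is a smooth, torus invariant and strictly plurisubharmonic function on $\CC^2$ which differs from $\max_{\mu\in\Delta}(\mu_1\log|z_1|^2+\mu_2\log|z_2|^2)$ by a bounded function. The moment map of $dd^c\Phi$ is the gradient of $\Phi$ in logarithmic coordinates, and so
\begin{equation}\label{eq:toric}
(\CC^2,dd^c\Phi)\cong U(\Delta).
\end{equation}

For rational $\alpha\ge1$ the Euclidean algorithm cuts $\Delta_\alpha$ into triangles which are integral affine equivalent to multiples $w_i\Delta_1$. The list $w(\alpha)=(w_i)$ starts with $\lfloor\alpha\rfloor$ ones and satisfies $w_i\le1$ and $\sum w_i^2=\alpha$. Similarly, let $b\Delta_1$ be the smallest multiple of $\Delta_1$ containing $\Delta$. Cutting up $b\Delta_1\setminus\Delta$ gives the \emph{weight sequence} $(b;b_1,\dots,b_k)$ of $\Delta$, see \cite[\S2]{CG}. We call $(b;a_1,\dots,a_m)$ a \emph{packing vector} if open balls of capacities $a_i$ embed disjointly into the open ball of capacity $b$. The following two facts are known.
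\begin{enumerate}
\item[(A)] $U(\Delta_\alpha)$ embeds into $U(\Delta)$ if and only if $(b;b_1,\dots,b_k,w(\alpha))$ is a packing vector \cite[Theorem~2.1]{CG}.
\item[(B)] A \emph{Cremona move} subtracts $a_1+a_2+a_3-b$ from each of $b,a_1,a_2,a_3$. A vector is \emph{reduced} if $b$ is at least the sum of the three largest $a_i$. Suppose that $\sum a_i^2\le b^2$, and that permutations and Cremona moves turn $(b;a_1,\dots,a_m)$ into a reduced vector with non-negative entries. Then it is a packing vector \cite{BP,KK}.
\end{enumerate}

For $f>0$ we set $T_f=\{\mu\in\RR^2_{\ge0}\mid \mu_1+4\mu_2\le4f+1,\ \mu_2\le f\}$.

\begin{lemma}\label{lem:embeddings}
Let $\alpha\in\frac13\ZZ$.
\begin{enumerate}
\item If $\alpha\ge2$, then $3\alpha+1$ open balls of capacity one embed disjointly into $U(\Delta_\alpha+\Delta_1)$.
\item If $\alpha\ge25/3$, then $U(\Delta_\alpha)$ embeds into the ball of capacity $\sqrt\alpha$.
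\item If $\alpha=4f^2+2f$ with $f\ge2$, then $U(\Delta_\alpha)$ embeds into $U(T_f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Minkowski sum $\Delta_\alpha+\Delta_1$ has vertices $(0,0)$, $(\alpha+1,0)$, $(\alpha,1)$ and $(0,2)$. Its weight sequence is $(\alpha+1;\alpha-1,w(\alpha-1))$. After appending $3\alpha+1$ ones we obtain a reduced vector, and
\[
(\alpha-1)^2+(\alpha-1)+(3\alpha+1)=(\alpha+1)^2 .
\]
By (A) and (B) the ellipsoid $U(\Delta_{3\alpha+1})$ embeds into $U(\Delta_\alpha+\Delta_1)$. This ellipsoid contains $3\alpha+1$ disjoint open balls of capacity one \cite{Tr}, which proves (1).

Statement (2) holds for all $\alpha\ge8\frac1{36}$ by McDuff and Schlenk \cite[Theorem~1.1.2]{MSch}.

The weight sequence of $T_f$ is $(4f+1;3f+1,f,f,f)$, and $(3f+1)^2+3f^2+\alpha=(4f+1)^2$. Write $w(\alpha)=(1,w')$. Omitting zeros, two Cremona moves give
\[
(4f+1;3f+1,f,f,f,1,w')\mapsto(3f+1;2f+1,f,1,w')\mapsto(3f;2f,f-1,w').
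\]
The last vector is reduced because $f-1\ge1$. This proves (3).
\end{proof}

We also need the decomposition of $\CP^2$ given by the conic $Q=\{z_0^2+z_1^2+z_2^2=0\}$, see \cite{Bi01,Wu,OU}. The complement $(\CP^2\setminus Q,\FS)$ is an open codisc bundle of the round $\RP^2$. The manifold $\CP^2\setminus\RP^2$ is toric, and its moment image is the triangle $\{\mu\in\RR^2_{\ge0}\mid\mu_1+4\mu_2\le2\}$ without the vertex $(0,\frac12)$. The conic lies over $\mu_2=0$, and $\frac12-\mu_2$ is proportional to the norm of covectors. This has two consequences.
\begin{enumerate}
\item[(C)] $(\CP^2\setminus(Q\cup\RP^2),\FS)$ is symplectomorphic to the quotient of $\CC^2\setminus\{0\}$ by the fourth roots of unity, with the form $2dd^c\log(1+|z|^2)$. The conic is approached as $z\to\infty$.
\item[(D)] For $0<t<y$ the manifold $(\CP^2,y\FS)$ contains disjoint copies of $(\CP^2\setminus Q,t\FS)$ and of $U(\{\mu_1+4\mu_2\le2y,\ \mu_2\le(y-t)/2\})$.
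\end{enumerate}

\section{The Gromov--Witten theory of $X_p$}\label{sec:gw}
Every symplectic six-manifold is semipositive in the sense of \cite{MS}, so its genus zero Gromov--Witten invariants are defined and are invariant under deformation. For $\delta\equiv dp \pmod 2$ let $A_{d,\delta}\in H_2(X_p;\ZZ)$ be the class with
\[
h\cdot A_{d,\delta}=d,\qquad v\cdot A_{d,\delta}=-\delta/2 .
\]
Its Chern number is $3d-\delta$. Let $N_{d,\delta}$ be the invariant which counts spheres in this class meeting $3d-\delta$ general fibres.

\begin{lemma}\label{lem:gw}
For odd $p$ we have $N_{1,1}=1$ and $N_{1,3}=(p-1)(p+3)/32$. For $p=-4n$ we have $N_{1,2}=n$ and $N_{2,6}=\binom{n+1}5$.
\end{lemma}

Here the binomial coefficient is read as a polynomial in $n$. For stable holomorphic bundles, $N_{1,2}$ and $N_{1,3}$ are the counts of jumping lines of Barth \cite{Ba} and Hulek \cite{Hul}.

\begin{proof}
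We keep the standard complex structure on $\CP^2$ and use the fibred structure $J$ induced by a CR operator on $E$. On a line or a smooth conic $C$ the bundle $E|_C$ is holomorphic and splits as $\CO(a)\oplus\CO(b)$. Put $\delta(C)=|a-b|$. A lift to $X_p$ of a $k$-fold cover $\CP^1\to C$ has $v$-degree at least $-k\delta(C)/2$. If $\delta(C)>0$, then exactly one section $\widetilde C$ over $C$ has $v$-degree $-\delta(C)/2$.

\emph{Genericity.} Moving $C$ gives a real linear Kodaira--Spencer map
\[
\kappa_C\colon H^0(C,N_C)\to H^1(C,\End E).
\]
The target is the normal space to the set of CR operators on $E|_C$ with the given splitting type. For $\delta(C)>0$ it has complex dimension $\delta(C)-1$. Every $(0,1)$-form on $C$ with values in $\End E$ extends to $\CP^2$. Hence, by the Sard--Smale theorem, we may choose the CR operator on $E$ such that $\kappa_C$ is onto for all lines and all smooth conics. Then $\delta(C)\le3$ for lines and $\delta(C)\le6$ for smooth conics. The curves with a given $\delta(C)=\delta>0$ form a submanifold of real codimension $2(\delta-1)$.

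\emph{The curves.} Components of a stable map which lie in fibres have positive $v$-degree. A line $C$ through $3-\delta$ general points has $\delta(C)\le\delta$, if $\delta\in\{1,2,3\}$ has the parity of $p$. So the stable maps counted by $N_{1,\delta}$ are the sections $\widetilde C$ over those of these lines for which $\delta(C)=\delta$. If $p$ is even, then all lines have $\delta(C)\le2$. A stable map of $h$-degree two lying over lines therefore has $v$-degree at least $-2$. So the stable maps in the class $A_{2,6}$ are the sections $\widetilde C$ over the smooth conics with $\delta(C)=6$.

The normal bundle of $\widetilde C$ is an extension of $N_C$ by the vertical bundle $\CO(-\delta)$. The linearised Cauchy--Riemann operator respects this extension and is complex linear on both pieces. Since $H^0(\CO(-\delta))=H^1(N_C)=0$, its kernel and cokernel are those of the connecting map, which is $\kappa_C$. Restrict $\kappa_C$ to the deformations which preserve the incidence conditions. For general points this restriction is an isomorphism. Thus $\widetilde C$ is cut out transversally and counts with the sign of its determinant. By Gromov compactness there are finitely many such curves.

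\emph{Porteous' formula.} Let $k=\delta-1$. Consider a family of complex Fredholm operators of index $1-k$ over a compact complex orbifold $\CM$ of dimension $k$. Suppose that they are injective except at finitely many smooth points, where the kernel is a line and the derivative $T\CM\to\operatorname{Hom}(\ker,\operatorname{coker})$ is a real isomorphism. Then the signed number of these points is $\int_\CM c_k(-\Ind)$, see \cite[14.4]{Fu}. We apply this to CR operators on curves, twisted so that the splitting type at the points in question is $\CO\oplus\CO(-\delta)$. The derivative is then $\kappa_C$, so the signs agree with those above. The index bundle does not depend on the CR operator. It can therefore be computed as a derived direct image, using a holomorphic structure on $E$.

\emph{Lines.} Twist $E$ so that $c_1(E)=-\delta$. Let $\CM\cong\CP^k$ be the space of lines through the chosen points, with hyperplane class $\zeta$, and take the operators on $E|_C$. The equation of the universal line gives
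\[
\Ind=\chi(E)-\chi(E(-1))\,[\CO_\CM(-1)].
\]
By Riemann--Roch, $\chi:=\chi(E(-1))=(\delta^2-2\delta+p)/4$. Hence $c(-\Ind)=(1-\zeta)^\chi$ and $N_{1,\delta}=(-1)^k\binom\chi k$. These are the stated values.

\emph{Conics.} Twist $E$ so that $c_1(E)=-2$. Let $\CM$ be the five-dimensional orbifold of genus zero stable maps $f$ to $\CP^2$ of degree two with one marked point $x$, such that $f(x)$ lies on a fixed general line. We take the operators on $f^*E(-x)$. As usual, linear gluing makes this a continuous family across the nodal curves.

On a line, $E$ is $\CO(-1)^2$ or $\CO\oplus\CO(-2)$. Consider a component which is contracted or covers a line. On it, a holomorphic section of $f^*E$ vanishes identically once it vanishes at a point. Hence the operator is injective unless $f$ embeds $\CP^1$ as a smooth conic $C$. In that case it has a kernel exactly if $\delta(C)=6$. Each of these conics meets the fixed line transversally in two points, so $2N_{2,6}=\int_\CM c_5(-\Ind)$.

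In K-theory $[E]=2[\CO(-1)]-n[\CO_{\mathrm{pt}}]$. Thus $-\Ind=I_0+nI_1$ with $I_0$ and $I_1$ independent of $n$. By Grothendieck--Riemann--Roch, $c_1(I_1)$ is the class $\zeta$ of the maps passing through a point, and $\int_\CM\zeta^5=2$. It follows that $N_{2,6}$ is a polynomial in $n$ of degree five with leading coefficient $1/5!$. For $n=-1,0,1,2,3$ the class $v+\frac32h$ lies in $\Cone_p$ by Lemma~\ref{lem:kaehler}, and it vanishes on $A_{2,6}$. So these five numbers are roots, and the formula follows.
\end{proof}

\begin{proposition}\label{prop:upper}
For every $p$ we have $\Cone_p\subset\{x(v+yh)\mid x>0,\ y>y_p\}$.
\end{proposition}
\begin{proof}
The set $\Cone_p$ is connected, consists of classes with positive cube, and contains $v+yh$ for large $y$. Since $h^3=0$ and $(v+yh)^3=3y^2+p/4$, we get $x>0$, and $y>\sqrt{-p/12}$ if $p\le0$. This settles the cases $p\le-27$ and $p=0,-3,-12$.

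If $N_{d,\delta}\ne0$, then every standard form is positive on $A_{d,\delta}$, which means $y>\delta/2d$. By Lemma~\ref{lem:gw} we may take $(d,\delta)=(1,1)$ for $p=1$ and $(1,2)$ for $p=4,-4,-8$. For the remaining odd $p$ we take $(1,3)$, and for the remaining even $p$ we take $(2,6)$.
\end{proof}

\section{The symplectic cone of $X_p$}\label{sec:cone}
It remains to find standard forms in the classes $v+yh$ with $y>y_p$. We proceed in four steps.
\begin{enumerate}
\item For $p>-27$ we inflate along an anticanonical K3 surface. This is Proposition~\ref{prop:k3}.
\item For negative $p$ we introduce certain open symplectic four-manifolds, called models, and construct two kinds of them in Lemma~\ref{lem:models}.
\item The embeddings of Section~\ref{sec:toric} allow us to fill $\CP^2$ with models.
\item Over each model we replace the trivial bundle by a twisted one which has almost no volume. This is done by inflation along a rational surface in Lemma~\ref{lem:local} and Proposition~\ref{prop:implant}.
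\end{enumerate}

The first step adapts Schwarzenberger's construction \cite{Sch} of bundles from double planes to line bundles which are not holomorphic. Classes of positive square on a K3 surface were used by Cho \cite{Cho} to obtain non-K\"ahler forms on sphere bundles over that surface.

\begin{proposition}\label{prop:k3}
If $p>-27$, then $v+yh\in\Cone_p$ for all $y>3/2$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:kaehler} we may assume $p\neq9$. Write $p=9+4m-e$ with $e\in\{0,1\}$. Let $a_1,b_1$ and $a_2,b_2$ be standard bases of two orthogonal hyperbolic planes in the K3 lattice $\Lambda$, and put
\[
H=a_1+b_1,\qquad \ell=ea_1+a_2+mb_2,\qquad \sigma=\ell-\tfrac e2H .
\]
Then $H^2=2$, $\sigma\cdot H=0$ and $\sigma^2=(p-9)/2>-18$.

The space $H^\perp\subset\Lambda\otimes\RR$ has signature $(2,19)$. For a positive plane $\Pi\subset H^\perp$ let $\sigma_\Pi$ be the component of $\sigma$ orthogonal to $\Pi$. There is a plane with $\sigma_\Pi^2>-18$: take $\Pi\ni\sigma$ if $\sigma^2>0$, and $\Pi\perp\sigma$ if $\sigma^2<0$. After a small perturbation we also have $\Pi^\perp\cap\Lambda=\ZZ H$. By the surjectivity of the period map there is a marked K3 surface $S$ with period plane $\Pi$ and $\Pic(S)=\ZZ H$, and we may assume that $H$ is ample. The K\"ahler cone of $S$ is the whole positive cone, and $|H|$ defines a double cover $\phi\colon S\to\CP^2$ branched along a smooth sextic. See \cite{Huy} for these facts.

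Let $L$ be a smooth line bundle on $S$ with $c_1(L)=\ell$, and fix $q\in\CP^2$ off the sextic. The connected surface $S'=S\setminus\phi^{-1}(q)$ is not compact, so $H^2(S',\CO)=0$ by \cite{Siu}. By the exponential sequence, $L|_{S'}$ has a holomorphic structure. Hence $L$ has a CR operator which is integrable outside the preimage of a small ball around $q$. We define $E=\phi_*L$ with its CR operator as follows. Outside the ball it is the holomorphic direct image. Away from the sextic it is the direct sum of $L$ over the two sheets.

The quotients $E_{\phi(x)}\to L_x$ embed $S$ into $\P(E)$ as an almost complex submanifold with $\CO(1)|_S=L$. The kernel $K$ of $\Sym^2E\to\phi_*(L^2)$ is a line bundle preserved by the CR operator. It gives a holomorphic section $s$ of $N=\CO(2)\otimes K^{-1}$. In suitable frames $s=\xi_0\xi_1$ away from the sextic, and $s=\xi_1^2-t\xi_0^2$ near a point where the sextic is $\{t=0\}$. So $s$ vanishes transversally along $S$.

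The class $[S]$ has the form $2v+m'h$. Since $c_1(S)=0$, adjunction gives $m'=3$. The class $v|_S$ differs from $\sigma$ by a multiple of $H$, and $v|_S\cdot H=vh(2v+3h)=3$. Hence $v|_S=\sigma+\frac32H$. Squaring, we find
\[
\tfrac12\bigl(c_1(E)^2-4c_2(E)\bigr)=v^2\cdot[S]=\sigma^2+\tfrac92=\tfrac p2 ,
\]
so $\P(E)=X_p$.

Now $c_1(N)|_S=6H+2\sigma$ has $(1,1)$-part $6H+2\sigma_\Pi$. This class has square $72+4\sigma_\Pi^2>0$ and pairs positively with $H$, so it is K\"ahler. The remaining part is represented by the real part of a holomorphic $2$-form, which vanishes on complex lines. Thus $c_1(N)|_S$ contains a positive form. Apply Lemma~\ref{lem:inflation} on the compact manifold $X_p$, with a closed form $\Omega_0$ in the class $v+Rh$. It shows that $2v+3h+\eps(v+Rh)$ contains a positive form for every $\eps>0$. The claim follows from Lemma~\ref{lem:fibred}.
\end{proof}

We turn to negative $p$. Let $M$ be an open four-manifold with $H^2_c(M;\RR)=0$ in which the complement of a compact set is identified with $\{z\in\CC^2\mid|z|>R\}/\Gamma$, where $\Gamma$ is a finite group of scalars. We call this subset the \emph{end}, and \emph{at infinity} will mean outside some compact set. Over the end we have the flat bundle $F=(\{|z|>R\}\times\CC^2)/\Gamma$ with its tautological section $z$.

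A \emph{model} consists of such a manifold, an almost complex structure $j_0$ which is standard on the end, two symplectic forms $\omega$ and $\omega^+$ taming $j_0$, and an integer $n$. They are subject to three conditions.
\begin{enumerate}
\item[(M1)] At infinity $\omega=dd^c\Phi$ and $\omega^+=dd^c(\Phi+\log|z|^2)$, where $\Phi-\log|z|^2\to\infty$ as $z\to\infty$.
\item[(M2)] There are $n$ disjoint closed symplectic balls of capacity one in $(M,\omega^+)$.
\item[(M3)] The line bundle $\det F$ extends to $M$.
\end{enumerate}
The \emph{charge} of the model is $n-1/|\Gamma|$.

\begin{lemma}\label{lem:models}
Let $a>1$.
\begin{enumerate}
\item For $\alpha\in\frac13\ZZ$ with $\alpha\ge2$ there is a model of charge $3\alpha$ with $(M,\omega)\cong U(a\Delta_\alpha)$.
\item There is a model of charge $3/4$ with $(M,\omega)\cong(\CP^2\setminus Q,\frac a2\FS)$.
\end{enumerate}
\end{lemma}
\begin{proof}
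For any $R_1$ there is a smooth radial plurisubharmonic function $\psi$ on $\CC^2$ which equals $\log(1+|z|^2)$ for $|z|\le R_1$, and equals $\log|z|^2$ up to a constant at infinity.

For (1) take $M=\CC^2$ with its complex structure, and
\[
\Phi=a\log\bigl((1+|z_1|^2)^\alpha+1+|z_2|^2\bigr),\qquad\omega=dd^c\Phi,\qquad\omega^+=dd^c(\Phi+\psi).
\]
Conditions (M1) and (M3) are clear. By \eqref{eq:toric} the two forms give $U(a\Delta_\alpha)$ and $U(a\Delta_\alpha+\Delta_1)$. Since $\Delta_1\subset\Delta_\alpha$, the second polygon contains $\frac{a+1}2(\Delta_\alpha+\Delta_1)$. So (M2) holds with $n=3\alpha+1$ by Lemma~\ref{lem:embeddings}(1).

For (2) take $M=\CP^2\setminus Q$ and $\omega=\frac a2\FS$. By (C) the group $\Gamma$ has order four and $\Phi=a\log(1+|z|^2)$. Let $j_0$ be tamed by $\omega$ and standard on the end. The holonomy of $\det F$ has order two and factors through $\pi_1(M)=\ZZ/2\ZZ$, which gives (M3).

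The manifold $(\CP^2,\frac{a+1}2\FS)$ contains a closed ball of capacity one disjoint from the line $z_0=0$. This ball misses the smooth conic $z_0^2=\eps z_1z_2$ for small $\eps$. All smooth conics are Hamiltonian isotopic, so there is such a ball in $M$. Choose $R_1>R$ so large that it avoids $\{|z|\ge R_1\}$. Let $\omega^+$ be $dd^c(\Phi+\psi)$ on the end and $\frac{a+1}2\FS$ elsewhere. Then (M1) holds, and (M2) holds with $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One inclusion is Proposition~\ref{prop:upper}. For $p\ge-27$ the other follows from Lemma~\ref{lem:kaehler} and Proposition~\ref{prop:k3}. For the remaining $p$ we use Proposition~\ref{prop:implant} below. It says that $v+yh\in\Cone_p$ if models of total charge $-p/4$ embed disjointly into $(\CP^2,y\FS)$ after their forms $\omega$ have been multiplied by some $c>1$. Given $y>y_p$, put $r=y/y_p$ and $a=c=\sqrt r$.

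Let $p\le-100$ be even, and put $\alpha=-p/12$. Then $\alpha\ge25/3$ and $y_p=\sqrt\alpha$. The first model of Lemma~\ref{lem:models} has charge $3\alpha=-p/4$, and after scaling by $c$ it becomes $U(r\Delta_\alpha)$. By Lemma~\ref{lem:embeddings}(2) it embeds into the ball of capacity $y$, and hence into $(\CP^2,y\FS)$.

Let $p\le-243$ be odd. Put $\alpha=(-p-3)/12\in\frac13\ZZ$ and $f=(2y_p-1)/4$. Then $f\ge2$ and $\alpha=4f^2+2f$. The two models of Lemma~\ref{lem:models} have total charge $3\alpha+\frac34=-p/4$. After scaling they become $U(r\Delta_\alpha)$ and $(\CP^2\setminus Q,\frac r2\FS)$. By (D) with $t=r/2$, the manifold $(\CP^2,y\FS)$ contains the second one together with a disjoint copy of $U(rT_f)$. The first one embeds into $U(rT_f)$ by Lemma~\ref{lem:embeddings}(3).
\end{proof}

The bundle in the next lemma is a non-integrable version of the Serre construction \cite[I.5.1]{OSS}.

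\begin{lemma}\label{lem:local}
Let $M$ be a model of charge $q$ and let $c>1$. There are an almost complex structure $j$ and a symplectic form $\omega'$ on $M$, a Hermitian rank two bundle $E$ with a CR operator over $(M,j)$, and a closed positive form $\Omega$ on $\P(E)$, with the following properties.
\begin{enumerate}
\item The form $\omega'$ tames both $j$ and $j_0$.
\item At infinity $j=j_0$ and $\omega'=\omega$. Moreover, there $\P(E)$ is the product with $\CP^1$, with the product structure and the trivial connection, and $\Omega=c\,\omega+\omega_1$.
\item Let $\tau$ be half the Chern form of the vertical tangent bundle. Then $\Omega-\tau-c\,\omega$ is the differential of a compactly supported form.
\item The Chern forms of $E$ satisfy $\int_M(c_1^2-4c_2)=-4q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $j$ tamed by $\omega^+$, standard near the $n$ balls, and equal to $j_0$ at infinity. Let $\widetilde M$ be the complex blow-up of $(M,j)$ at the centres of the balls. By \cite{MP} it carries a closed positive form $\widetilde\omega$ which equals $\omega^+$ at infinity and gives area one to each exceptional curve.

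To define $\omega'$, take the regularised maximum of $\frac12(\Phi+\log|z|^2)+C$ and $\Phi$ far out on the end. By (M1) it equals $\Phi$ at infinity, and for large $C$ it equals the first function on any given compact part of that region. Applying $dd^c$ and extending by $\frac12\omega^+$, we get a closed form $\omega'$. It equals $\frac12\omega^+$ wherever $j\ne j_0$, and it is positive for $j_0$ everywhere. This gives (1).

Let $L$ be an extension of $\det F$. Over the complement of the centres let $E=\underline\CC\oplus L$ and $s=(1,0)$. On a punctured ball, the section $z$ of the trivial bundle $\CC^2$ has no zeros and has trivial quotient. Over the end, the section $z$ of $F$ has no zeros and has quotient $\det F$. Hence we can identify $(E,s)$ with $(\CC^2,z)$ near each centre, which extends $E$ and $s$ to $M$, and with $(F,z)$ at infinity. The condition $\bar\partial s=0$ is affine in the CR operator. A partition of unity thus gives a CR operator on $E$ which is standard near the centres and at infinity, and for which $s$ is holomorphic. Choose a Hermitian metric which equals $e^{-\Phi}|\cdot|^2$ at infinity.

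Let $Y=\P(E)$ and let $\theta$ be the Chern form of $N=\CO(1)$. Since $\Gamma$ acts by scalars, $Y$ is a product at infinity, and there $\theta=\omega+\omega_1$. Regard $s$ as a section of $N$. At infinity $|s|^2\le|z|^2e^{-\Phi}$, which tends to zero by (M1). So the first hypothesis of Lemma~\ref{lem:inflation} holds.

Away from the centres the zero set $D$ of $s$ is the section given by the quotient $E/\CC s$. Near a centre it is $\{z_1\xi_1+z_2\xi_2=0\}$. Thus $s$ vanishes transversally, and $D=\widetilde M$ as an almost complex manifold. At infinity a local generator $\mathbf e$ of $E/\CC s$ with $s\wedge \mathbf e=1$ has squared norm $e^{-\Phi}|z|^{-2}$. By \eqref{eq:PL} we have there
\[
\theta|_D=dd^c(\Phi+\log|z|^2)=\omega^+ .
\]
The exceptional curves of $D$ are fibres of $Y$, so $\theta$ gives them area one. Hence $\widetilde\omega-\theta|_D$ has compact support and integrates to zero over every exceptional curve. Since $H^2_c(M;\RR)=0$, it is the differential of a compactly supported form. This is the second hypothesis of Lemma~\ref{lem:inflation}.

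For large $R'$ the form $\Omega_0=\theta+R'\omega'$ is positive. By Lemma~\ref{lem:inflation}, after division by $1+\eps$, there is a compactly supported $\beta$ such that $\theta+d\beta+\frac{\eps R'}{1+\eps}\omega'$ is positive. For small $\eps$ it follows that
\[
\Omega=\theta+d\beta+(c-1)\omega'
\]
is positive. It satisfies (2). We have $\tau=\theta-\frac12c_1$, where the Chern form $c_1$ of $E$ equals $2\omega$ at infinity. Hence
\[
\Omega-\tau-c\,\omega=d\beta+(\tfrac12c_1-\omega)+(c-1)(\omega'-\omega).
\]
The last two summands are closed forms with compact support on $M$, which proves (3).

The form $c_1^2-4c_2$ does not change when the metric is multiplied by a function. To prove (4) we may therefore use a metric which is the flat one at infinity. Then $c_1$ is the differential of a compactly supported form, and $\int_Mc_1^2=0$. By the Gauss--Bonnet--Chern formula, $\int_Mc_2$ is the number of zeros of $s$ minus a boundary term. For the section $z$ of $F$ this term is the normalised volume $1/|\Gamma|$ of $S^3/\Gamma$. Hence $\int_Mc_2=n-1/|\Gamma|=q$.
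\end{proof}

\begin{proposition}\label{prop:implant}
Let $M_1,\dots,M_k$ be models with forms $\omega^{(i)}$ and charges $q_i$, and put $p=-4\sum q_i$. Suppose that for some $c>1$ the manifolds $(M_i,c\,\omega^{(i)})$ embed disjointly into $(\CP^2,y\FS)$. Then $v+yh\in\Cone_p$.
\end{proposition}
\begin{proof}
Identify each $M_i$ with its image and apply Lemma~\ref{lem:local} to it. Let $K_i\subset M_i$ be a compact set outside of which property (2) holds. Glue the bundles $\P(E_i)$ to the product bundle over $\CP^2\setminus\bigcup K_i$. This gives a sphere bundle $X$ with structure group $\mathrm{PU}(2)$ and a connection which is trivial away from the $K_i$. Since $H^3(\CP^2;\ZZ)=0$, it is the projectivisation of a vector bundle. By (4) and Chern--Weil theory, $X=X_p$.

The forms $\Omega$ extend by $y\FS+\omega_1$ to a closed form on $X$. The forms $\tau$ extend by $\omega_1$ to a form in the class $v$. By (3) we get $[\Omega]=v+yh$.

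Extend the structures $j_0$ from neighbourhoods of the $K_i$ to an almost complex structure $j_0$ on $\CP^2$ tamed by $\FS$. Let $j$ be obtained from it by using the structures of Lemma~\ref{lem:local} on the $K_i$. Let $J$ be the structure of $\P(E_i)$ over $K_i$ and the product structure elsewhere. Then $\Omega$ is positive for $J$.

Finally, consider the form which equals $c\,\omega'$ on each $K_i$ and $y\FS$ elsewhere. By (1) it tames both $j$ and $j_0$. Since $\FS$ also tames $j_0$, the two are joined by a segment of symplectic forms. So $J$ is fibred, and $\Omega$ is standard by Lemma~\ref{lem:fibred}.
\end{proof}

\end{document}
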